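# An elementary proof that a monoid with nuclear C\*-algebra need not embed in an amenable group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dor-On and Li showed that the monoids $\mathbb N^{(I)}\rtimes\mathbb F_n^+$ have nuclear semigroup C\*-algebras but need not embed in amenable groups. We prove their theorem in full generality from the definitions. One telescoping sum replaces the theory of controlled maps, and gives nuclearity and Nica amenability together. We also show that, for a suitable action on $I$, the existence of such a monoid follows with no C\*-algebraic computation from the known theorem on submonoids of amenable groups.

## 1. Introduction

### Definitions

A submonoid $P$ of a group is *weakly quasi-lattice ordered* if $P\cap P^{-1}=\{1\}$ and every nonempty intersection $pP\cap qP$, with $p,q\in P$, equals $(p\vee q)P$ for some element $p\vee q\in P$.

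The algebra $C^*(P)$ is the universal C\*-algebra generated by isometries $v_p$ ($p\in P$) such that $v_pv_q=v_{pq}$ and the projections $e_p=v_pv_p^*$ satisfy

$$
e_pe_q=\begin{cases}e_{p\vee q}&\text{if }pP\cap qP\neq\emptyset,\\ 0&\text{otherwise.}\end{cases}
$$

In particular, the $e_p$ commute. Also, $v_p^*v_q=v_p^*e_pe_qv_q$ is either $0$ or $v_{p'}v_{q'}^*$, where $pp'=qq'=p\vee q$. Hence the elements $v_pv_q^*$ span a dense subspace.

The regular representation $\lambda$ of $C^*(P)$ on $\ell^2(P)$ is given by $\lambda(v_p)\delta_z=\delta_{pz}$. The monoid is *Nica amenable* if $\lambda$ is injective. A C\*-algebra is *nuclear* if its identity map is a point-norm limit of compositions of completely positive contractions into and out of matrix algebras [2, Chapter 2].

### Previous results

If $P$ embeds in an amenable group, then $C^*(P)$ is nuclear [3, Theorem 5.6.44]; see also [1, Corollary 4.4]. Whether the converse holds was asked in [3, Section 5.11]. Dor-On and Li answered this as follows.

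**Theorem** ([4, Theorem 4.1]). *Let $n\ge2$, let $I$ be a countable set, and let $\rho\colon\mathbb F_n\to\operatorname{Sym}(I)$ be a homomorphism with non-amenable image. Put $P=\mathbb N^{(I)}\rtimes\mathbb F_n^+$. Then:*

- **(a)** *$P$ is a countable, weakly quasi-lattice ordered submonoid of $\mathbb Z^{(I)}\rtimes\mathbb F_n$;*
- **(b)** *$P$ does not embed in any amenable group;*
- **(c)** *$C^*(P)$ is nuclear and $P$ is Nica amenable.*

Taking $\mathbb F_n$ acting on itself gives a weakly quasi-lattice ordered monoid with nuclear C\*-algebra and no amenable overgroup.

To my knowledge, the proof in [4] is the only previous one. It obtains (c) from the main theorem of an Huef, Nucinkis, Sehnem and Yang on controlled maps [1, Theorem 4.3], together with the nuclearity of $C^*(\mathbb N^{(I)})$. That theorem is proved by constructing a coaction, analysing its fixed-point algebra to show that it is nuclear, and applying a theorem of Quigg [6, Corollary 2.17].

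### What is new

The statement and the monoids are due to Dor-On and Li. The contribution here is a simpler proof.

1. **A direct proof of (c), for every $\rho$ (Section 3).** We write down the matrix approximations and check them with one telescoping sum. We use no controlled maps, coactions, fixed-point algebras or permanence properties, and we do not assume that any other algebra is nuclear.
2. **A shorter proof of (b) (Section 2).** The obstruction is conjugation, as in [4]. Applying it to a set of generators removes the need to extend the embedding to a group completion.
3. **A computation-free route to the existence statement (Section 4).** If all orbits of $\rho$ are finite, then $P$ is a directed union of retracts that *do* embed in amenable groups. So the implication in [3] yields a counterexample to its own converse.

Sections 2 and 3 form a complete proof of the Theorem. Beyond the definitions, they use only elementary operator theory and the fact that amenability passes to subgroups and quotients. Section 4 is independent of Section 3.

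The maps in Section 3 adapt Popescu's noncommutative Poisson kernel [5]; see [7] for its version for higher-rank graphs. Compressing a Fock representation to prove approximation properties is also an established method [8]. The verification of (a) is the same as in [4].

## 2. The monoid: proofs of (a) and (b)

Let $s_1,\dots,s_n$ be the free generators of $\mathbb F_n$, and put $W=\mathbb F_n^+$. Write $\mathbb Z^{(I)}$ multiplicatively, with basis $(a_i)_{i\in I}$, so that

$$
g\,a_i\,g^{-1}=a_{\rho(g)i}\qquad(g\in\mathbb F_n,\ i\in I).
$$

For $J\subseteq I$, let $M_J$ be the monoid generated by $\{a_i:i\in J\}$, and put $M=M_I$. Then $P=MW=WM$, and both factorizations of an element are unique. Let $|\cdot|\colon P\to\mathbb N$ be the homomorphism sending every $a_i$ and every $s_j$ to $1$.

**Proof of (a).** Clearly $P$ is countable. Only the identity has length $0$, so $P\cap P^{-1}=\{1\}$. For $x,y\in M$ and $u,w\in W$ we have $xuP=(xM)(uW)$, and therefore

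$$
xuP\cap ywP=\begin{cases}(x\vee y)(u\vee w)P&\text{if one of }u,w\text{ is a prefix of the other,}\\ \emptyset&\text{otherwise.}\end{cases}\tag{1}
$$

Here $x\vee y$ is the least common multiple of the two monomials, and $u\vee w$ is the longer of the two words. ∎

**Proof of (b).** Let $\pi\colon P\to H$ be an embedding in a group. Define a homomorphism $\theta\colon\mathbb F_n\to H$ by $\theta(s_j)=\pi(s_j)$. The relations $s_ja_i=a_{\rho(s_j)i}\,s_j$ in $P$ give

$$
\theta(g)\,\pi(a_i)\,\theta(g)^{-1}=\pi(a_{\rho(g)i})\qquad(i\in I)
$$

for $g=s_j$, and hence for all $g\in\mathbb F_n$. The elements $\pi(a_i)$ are distinct, so $\ker\theta\subseteq\ker\rho$. Thus the non-amenable group $\rho(\mathbb F_n)$ is a quotient of a subgroup of $H$, and $H$ is not amenable. ∎

## 3. Nuclearity: proof of (c)

By (1), distinct words of the same length have orthogonal projections $e_w$. So $Q_k=\sum_{w\in W,\,|w|=k}e_w$ is a projection. Let $W_N$ be the finite set of words in $W$ of length less than $N$.

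Given $0<t<1$ and a finite set $J\subseteq I$, define

$$
\Delta=\Big(1-t\sum_{j=1}^n e_{s_j}\Big)\prod_{i\in J}(1-te_{a_i}),
\qquad
\mu(X)=\sum_{z\in X}t^{|z|}\,v_z\Delta v_z^*\quad(X\subseteq P).
$$

The factors of $\Delta$ are commuting positive contractions, so $0\le\Delta\le1$. The terms of $\mu(X)$ are therefore positive. We use $\mu(X)$ only for finite $X$ and for $X\subseteq W_NM_J$, where the sum converges absolutely.

**Lemma.** *We have $\mu(W_NM_J)=1-t^NQ_N$. In particular, $\mu(X)\le1$ for every finite $X\subseteq WM_J$.*

*Proof.* Fix $w\in W$. For $i\in J$, put $b_i=wa_iw^{-1}$ and $f_{i,m}=e_{b_i^m}$. The $b_i$ are distinct generators of $M$. Consider

$$
z=w\prod_{i\in J}a_i^{m_i}=\Big(\prod_{i\in J}b_i^{m_i}\Big)w .
$$

By (1),

$$
e_z=e_w\prod_{i\in J}f_{i,m_i},\qquad e_{zs_j}=e_z\,e_{ws_j},\qquad e_{za_i}=e_z\,f_{i,m_i+1}.
$$

The map $c\mapsto v_zcv_z^*$ is multiplicative and sends $e_p$ to $e_{zp}$. Hence

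$$
\begin{aligned}
v_z\Delta v_z^*
&=e_z\Big(1-t\sum_je_{ws_j}\Big)\prod_{i\in J}(1-tf_{i,m_i+1})\\
&=\Big(e_w-t\sum_je_{ws_j}\Big)\prod_{i\in J}(f_{i,m_i}-tf_{i,m_i+1}).
\end{aligned}
$$

Multiply by $t^{|z|}=t^{|w|}\prod_i t^{m_i}$ and sum. The sum over each $m_i\geq 0$ telescopes to $f_{i,0}=1$. The remaining sum over $w\in W_N$ is

$$
\sum_{k=0}^{N-1}\big(t^kQ_k-t^{k+1}Q_{k+1}\big)=1-t^NQ_N .
$$

The last assertion follows because a finite subset of $WM_J$ lies in some $W_NM_J$. ∎

**Proof of (c).** Fix a nonempty finite set $S\subseteq P$ and $0<\varepsilon<1$. Choose, in this order:

- $t\in(0,1)$ with $t^{|p|}\ge1-\varepsilon$ for all $p\in S$;
- $N$ with $t^N<\varepsilon$;
- a finite $J\subseteq I$ such that $WM_J$ contains the finite set $SW_N$;
- a finite $Y\subseteq W_NM_J$ with $\mu(Y)\ge1-\varepsilon$, which exists by the Lemma.

Put $Z=SY$, a finite subset of $WM_J$. Let $\varphi\colon C^*(P)\to B(\ell^2(Z))$ be the compression of $\lambda$ to $\ell^2(Z)$. It is a completely positive contraction. Define $\psi\colon B(\ell^2(Z))\to C^*(P)$ on matrix units by

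$$
\psi(E_{z,z'})=t^{(|z|+|z'|)/2}\,v_z\Delta v_{z'}^* .
$$

Then $\psi(T)=RTR^*$ for the row $R=(t^{|z|/2}v_z\Delta^{1/2})_{z\in Z}$, and $\psi(1)=\mu(Z)\le1$. So $\psi$ is also a completely positive contraction.

Let $p,q\in S$, and consider the finite set $X=\{z\in P: pz,qz\in Z\}$. We have $\varphi(v_pv_q^*)=\sum_{z\in X}E_{pz,qz}$, so

$$
\psi\varphi(v_pv_q^*)=t^{(|p|+|q|)/2}\;v_p\,\mu(X)\,v_q^* .\tag{2}
$$

By the definition of $Z$, we have $Y\subseteq X$. We also have $X\subseteq WM_J$. Indeed, for $z\in X$, write $z=wx$ and $pw=w'y$ with $w,w'\in W$ and $x,y\in M$. Then $w'yx=pz\in WM_J$, which forces $x\in M_J$.

The Lemma now gives $1-\varepsilon\le\mu(Y)\le\mu(X)\le1$. By (2),

$$
\|\psi\varphi(v_pv_q^*)-v_pv_q^*\|\le1-(1-\varepsilon)^2\le2\varepsilon\qquad(p,q\in S).
$$

The elements $v_pv_q^*$ span a dense subspace, and the maps $\psi\varphi$ are contractions. So these maps converge to the identity in the point-norm topology as $S$ increases and $\varepsilon\to0$. Thus $C^*(P)$ is nuclear.

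Every $\varphi$ factors through $\lambda$. Hence $\lambda(c)=0$ implies $c=\lim\psi\varphi(c)=0$, and $P$ is Nica amenable. ∎

This completes the proof of the Theorem. The order of the choices explains why non-amenability of $\rho(\mathbb F_n)$ is harmless. The set $J$ is chosen after $N$, so it only has to be large, not almost invariant.

## 4. A computation-free route to the existence statement

Suppose one wants only a counterexample to the question in [3], and takes for granted the implication that prompted it:

> **(∗)** If a weakly quasi-lattice ordered monoid embeds in an amenable group, then its full semigroup C\*-algebra is nuclear [3, Theorem 5.6.44], [1, Corollary 4.4].

Then Section 3 can be replaced by a suitable choice of action. Let $\mathbb F_2$ act by left translation on the disjoint union $I$ of its finite quotients. All orbits are finite. The action is faithful because $\mathbb F_2$ is residually finite, so (a) and (b) apply. It remains to see that $C^*(P)$ is nuclear.

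For a finite invariant set $J\subseteq I$, let $P_J=M_JW$ be the monoid associated with the action on $J$. Then $P$ is the directed union of the $P_J$.

*Each $P_J$ embeds in an amenable group.* We use the classical embedding $\beta$ of $W$ in the solvable group $\operatorname{Aff}(\mathbb Q)$, given by $\beta(s_j)(\tau)=3\tau+j$ for $j=1,2$. It is injective because the ternary digits of $\beta(w)(0)$ spell $w$ backwards. Then

$$
xw\longmapsto\big((x,\rho(w)|_J),\ \beta(w)\big)
$$

embeds $P_J$ in the amenable group $(\mathbb Z^J\rtimes\operatorname{Sym}(J))\times\operatorname{Aff}(\mathbb Q)$. By (∗), $C^*(P_J)$ is nuclear.

*Each $P_J$ is a retract of $P$.* Since $J$ is invariant, deleting the letters $a_i$ with $i\notin J$ defines a homomorphism $P\to P_J$. By (1), both this retraction and the inclusion $P_J\to P$ preserve $\vee$ and preserve disjointness of principal right ideals. They therefore induce \*-homomorphisms

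$$
C^*(P)\longrightarrow C^*(P_J)\longrightarrow C^*(P).
$$

The composite fixes $v_p$ for all $p\in P_J$, so these composites converge pointwise to the identity as $J$ increases. Inserting matrix approximations of $C^*(P_J)$ between the two arrows shows that $C^*(P)$ is nuclear. ∎

In this example, every finitely generated submonoid of $P$ embeds in an amenable group, although $P$ itself does not.
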